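\documentclass[prb,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Effect of disorder on the peak positions in conductance histograms of atomic point contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theory of the unequal series resistances $R_s$ found for the peaks in the conductance histograms of copper and its alloys. For a single channel between independent, statistically equivalent, non-magnetic banks, we prove that the resistance histogram is highest exactly at $h/2e^2$, for any geometry and any strength of the disorder. The conductance histogram shares this property under an explicit condition. With more channels the histogram vanishes at the quantized value, so that no common $R_s$ exists. For weak disorder we derive a sum rule for the peak position that holds in any geometry. Magnetic scattering releases the first peak, and a magnetic fraction of one ninth gives $R_s$ values for the third and first peaks in a ratio between 2.3 and 2.9.
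\end{abstract}

\maketitle

\section{Introduction}

A constriction that transmits $N$ electron modes without reflection has a conductance $NG_0$, with $G_0=2e^2/h$ \cite{vanwees}. In metals such constrictions are only a few atoms wide, and their structure changes each time they are formed. They are therefore characterized by a histogram of conductance values, collected over many contacts \cite{review}. For monovalent metals the histogram has peaks a little below integer multiples of $G_0$. The displacement is customarily expressed as a series resistance,
\begin{equation}
R_s(N)=\frac{1}{G^*_N}-\frac{1}{NG_0},
\end{equation}
where $G_N^*$ is the position of the maximum. It is usually taken to be independent of $N$.

Bakker \textit{et al.} \cite{bakker} tested this description on Cu-Ni alloys. The shift initially grew linearly with the Ni content, which identified disorder as its cause. However, the resistance added by alloying was two to three times larger for the third peak than for the first. For pure copper they found $R_s(1)=60\pm20~\Omega$ and $R_s(3)=460\pm60~\Omega$, in line with earlier data \cite{hansen}. They left the origin of this difference open. In Au-Pd alloys, Enomoto \textit{et al.} \cite{enomoto} saw no shift of the first peak at all.

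Most theoretical work concerns the average conductance. Beenakker and Melsen \cite{BM} solved the problem of a constriction in a quasi-one-dimensional wire with isotropic mixing of the modes. For banks of small resistance $R_b$, their average corresponds to a series resistance $R_b(1+1/N)$ \cite{ludoph}, and it was confirmed numerically by B\"urki \textit{et al.} \cite{burki}. This resistance decreases with $N$, opposite to the observed trend.

Two earlier results concern the distribution itself. For $N=1$, Beenakker and Melsen found that the excess resistance of their metallic wire is exponentially distributed, so that its most probable value is zero. Bascones \textit{et al.} \cite{bascones} coupled a neck to one very wide lead through a random scattering matrix. They obtained a gamma distribution, whose maximum is displaced in proportion to $(N-1)(N+2)$. For two leads they used an approximation that omits the interference between the leads, and in which the first peak does shift. Both works rely on an isotropic random-matrix ensemble. There is no reason for such an ensemble to describe an atomic contact, which widens in three dimensions and has scatterers within a few wavelengths of the neck.

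Here we locate the peaks without assuming any ensemble. Theorems 1 and 2 show that the first peak stays in place while the others move, for arbitrary geometry and without an expansion in the disorder. Theorem 3 determines how far the others move at weak disorder. We then use it to obtain a finite ratio $R_s(3)/R_s(1)$ in the presence of magnetic scatterers. No new measurements or simulations are reported.

\section{Theoretical method}

We consider non-interacting electrons at zero temperature and small bias. The neck passes $N$ modes and reflects all others. The $N$th peak is identified with the distribution of $g=G/G_0$ at fixed $N$, and we describe it by the density $P(\delta)$ of the deficit $\delta=N-g$.

All scattering on the left of the neck is contained in an $N\times N$ reflection matrix $a$, seen from the neck, and all scattering on the right in a matrix $a'$. These matrices include the effect of the shape of the banks, their surfaces and their impurities. We assume that the banks conduct, so that $aa^\dagger<1$ and $a'a'^\dagger<1$. Without spin-dependent scattering or a magnetic field both matrices are symmetric, and each has
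\begin{equation}
D=N(N+1)/2
\end{equation}
independent complex elements.

A wave $t_L i$ that arrives at the neck from the left builds up, by repeated reflection, to $u=(1-aa')^{-1}t_Li$. The flux that escapes to the right is $u^\dagger(1-a'^\dagger a')u$. Flux conservation gives $t_Lt_L^\dagger=1-aa^\dagger$. Writing $z=a$ and $z'=a'^\dagger$, the Landauer formula becomes
\begin{align}
g=\Tr\big[&(1-z'z'^\dagger)(1-zz'^\dagger)^{-1}\nonumber\\
&\times(1-zz^\dagger)(1-z'z^\dagger)^{-1}\big].\label{landauer}
\end{align}
This expression is symmetric under $z\leftrightarrow z'$. Let $B=1-z'z'^\dagger$ and $\tilde B=1-z'^\dagger z'$. From $B^{-1}z'=z'\tilde B^{-1}$ it follows that
\begin{align*}
1-zz^\dagger={}&(1-zz'^\dagger)B^{-1}(1-z'z^\dagger)\\
&-(z-z')\tilde B^{-1}(z-z')^\dagger .
\end{align*}
Substitution in Eq.~(\ref{landauer}) gives the exact result
\begin{equation}
\begin{split}
\delta&=\Tr mm^\dagger,\\
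m&=B^{1/2}(1-zz'^\dagger)^{-1}(z-z')\tilde B^{-1/2}.
\end{split}\label{mismatch}
\end{equation}
The conductance is thus quantized precisely when the banks are matched, $z=z'$.

We use one standard fact about Eq.~(\ref{mismatch}) \cite{hua}. For fixed $z'$, the map $z\to m$ takes the set of symmetric matrices with $zz^\dagger<1$ one-to-one onto itself, and it preserves the measure
\begin{equation}
d\mu=\det(1-zz^\dagger)^{-N-1}\,dz .\label{measure}
\end{equation}
Here $dz$ is the Euclidean volume belonging to the norm $(\Tr zz^\dagger)^{1/2}$. Densities $f$ of $z$ and $f'$ of $z'$ are taken with respect to $\mu$, and $\|f\|^2=\int f^2d\mu$.

For $N=1$ the excess resistance is $1/G-1/G_0=\lambda/G_0$, with
\begin{equation}
\lambda=\frac{|z-z'|^2}{(1-|z|^2)(1-|z'|^2)}=\sinh^2\frac d2 .\label{lambda}
\end{equation}
The quantity $d$ is the distance between $z$ and $z'$ when the unit disk is regarded as a hyperbolic plane of curvature $-1$, a picture that goes back to Gertsenshtein and Vasil'ev \cite{GV}. In polar coordinates about any point, $d\mu=\frac12d\lambda\,d\theta$.

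We take the two banks to be independent, and we call the contact \emph{balanced} if $z$ and $z'$ have the same distribution. This distribution is otherwise arbitrary. A single-channel contact is balanced, for example, when its banks are statistically alike and the phase of the reflection amplitude is uniformly random.

Balance also holds exactly in a microscopic model, without any assumption on phases. Consider a half-filled tight-binding band ($E_F=0$) on a bipartite lattice of any shape and dimension, with hopping between the two sublattices only. Two mirror-image banks are joined through one atom. Their site energies $V_i$ are drawn independently for the two banks from one distribution, which is invariant under $V\to-V$. The energy $V_0$ of the bridging atom is zero, or an independent Gaussian of mean zero. We can then write $V_0=V'+V''$, with two independent, equally distributed, symmetric terms. In terms of the self-energies of the banks,
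\begin{equation}
g=\frac{4\,\mathrm{Im}\Sigma_L\,\mathrm{Im}\Sigma_R}{|V_0+\Sigma_L+\Sigma_R|^2}
=\frac{4\,\mathrm{Im}\zeta\,\mathrm{Im}\zeta'}{|\zeta-\zeta'^*|^2},
\end{equation}
where $\zeta=-\Sigma_L-V'$ and $\zeta'=\Sigma_R^*+V''$. Changing the sign of the wave function on one sublattice turns $H(V)$ into $-H(-V)$. The neighbors of the bridging atom lie on one sublattice, so $\Sigma(-V)=-\Sigma(V)^*$. Hence $\zeta$ and $\zeta'$ are independent and equally distributed. The substitution $z=(\zeta-i\gamma)/(\zeta+i\gamma)$, and likewise for $z'$, with any $\gamma>0$, gives Eq.~(\ref{lambda}). This model is therefore balanced at every strength of the disorder.

\section{Results}

We begin with the first peak. For a square-integrable density $f$ on the disk we define
\begin{equation}
b=\frac{1}{\|f\|^2}\int\frac{2|z|^2}{(1-|z|^2)^2}\,f^2\,d\mu .\label{b}
\end{equation}
For a narrow circular Gaussian centered at zero, $b$ reduces to the mean return probability $\langle|z|^2\rangle$ of one bank.

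\medskip
\noindent\textbf{Theorem 1.} \textit{Let $N=1$.}

\textit{(a) For a balanced contact there are two possibilities. Either $\Prob(\lambda\le t)/t\to\infty$ as $t\to0$, so that the histogram diverges at the quantized value, or $z$ has a square-integrable density $f$. In the second case $\lambda$ has a continuous density $p$, and $p(\lambda)<p(0)$ for all $\lambda>0$.}

\textit{(b) In the second case, moreover,}
\begin{equation}
p(\lambda)\le\frac{p(0)}{\sqrt{1+\lambda/b}} .\label{decay}
\end{equation}
\textit{The conductance histogram is lower at $g<1$ than at $g=1$ whenever}
\begin{equation}
b\,(1+g^{-1}+g^{-2}+g^{-3})<1 .\label{window}
\end{equation}

\textit{(c) For an unbalanced contact with square-integrable densities, put $\eta=\|f-f'\|/\|f+f'\|$ and evaluate $b$ with $(f+f')/2$. If $2\eta^2<1$, the highest point $\lambda^*$ of $p$ satisfies}
\begin{equation}
\lambda^*\le b\left[(1-2\eta^2)^{-2}-1\right].\label{stable}
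\end{equation}

\noindent\textit{Proof.} (a) We first use a smoothing argument familiar from geometric measure theory \cite{mattila}. The hyperbolic disk $\{z:\lambda(y,z)\le t\}$ about a point $y$ has measure $\pi t$. Hence
\[
f_t(y)=\Prob[\lambda(y,z)\le t]/\pi t
\]
is a probability density, which tends weakly to the distribution of $z$ as $t\to0$. Two such disks about $z$ and $z'$ overlap only if $\lambda(z,z')\le4t(1+t)$, and their overlap has measure at most $\pi t$. Since $z$ and $z'$ are independent and equally distributed,
\[
\|f_t\|^2\le\Prob[\lambda\le4t(1+t)]/\pi t .
\]
If the first possibility fails, these norms are bounded along a sequence $t\to0$. A subsequence then converges weakly in $L^2(\mu)$, and its limit $f$ is the density of $z$.

Next consider functions of a point and a direction $\theta$ at that point, with scalar product $(F,F')=\int FF'\,d\mu\,d\theta/2\pi$. Let $U_dF$ be the value of $F$ after moving a distance $d$ along the geodesic in the direction $\theta$. By Liouville's theorem $U_d$ is a strongly continuous unitary group. Introducing polar coordinates for $z'$ about $z$, we find
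\begin{equation}
p(\lambda)=\pi\,(f,U_df'),\qquad\lambda=\sinh^2(d/2).\label{overlap}
\end{equation}
This is continuous in $\lambda$. For $f'=f$ the Cauchy-Schwarz inequality gives $p(\lambda)\le\pi\|f\|^2=p(0)$. Equality at some $d>0$ would require $U_df=f$, and thus $(f,U_{kd}f)=\|f\|^2$ for all integers $k$. However, this overlap tends to zero as $k\to\infty$. That is evident for functions of compact support and follows for $f$ by approximation. The inequality is therefore strict.

(b) We may assume $b<\infty$. The argument is modeled on the uncertainty relation between a unitary operator and the variable that it translates \cite{breitenberger}. Let $\rho$ be the distance from the origin, and let $Y$ be the derivative of $\cosh\rho$ along the geodesic. Then $Y=\sinh\rho\cos\theta$, with $\theta$ measured from the radial direction. Since $\sinh\rho=2|z|/(1-|z|^2)$, we have $\|Yf\|^2=b\|f\|^2$.

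Along a geodesic $(\cosh\rho)''=\cosh\rho$, and therefore
\[
U_dY-Y=2\sinh(d/2)\cosh\rho_{\rm mid}\ge2\sqrt\lambda ,
\]
where $\rho_{\rm mid}$ refers to the midpoint of the segment. Multiply by the non-negative function $f\,U_df$ and integrate. With $C=p(\lambda)/p(0)$ this gives
\begin{equation}
2\sqrt\lambda\,C\|f\|^2\le\big(Yf,(U_{-d}-U_d)f\big).\label{comm}
\end{equation}
The component of $(U_d+U_{-d})f$ along $f$ has length $2C\|f\|$. The parallelogram identity then yields
\[
\|(U_{-d}-U_d)f\|^2\le4(1-C^2)\|f\|^2 .
\]
Applying the Cauchy-Schwarz inequality to Eq.~(\ref{comm}), we obtain $\lambda C^2\le b(1-C^2)$, which is Eq.~(\ref{decay}).

The density of the conductance is $p(\lambda)/g^2$, with $\lambda=g^{-1}-1$. By Eq.~(\ref{decay}) it lies below $p(0)$ if $g^{-4}-1<\lambda/b$. Division by $\lambda$ gives Eq.~(\ref{window}).

(c) Put $s=(f+f')/2$ and $h=(f-f')/2$. Reversing all directions turns $U_d$ into $U_{-d}$ and leaves $s$ and $h$ unchanged, so $(h,U_ds)=(s,U_dh)$. Equation~(\ref{overlap}) becomes
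\[
p(\lambda)=\pi(s,U_ds)-\pi(h,U_dh).
\]
We apply the bound of part (b) to $s$, and use $|(h,U_dh)|\le\|h\|^2$. The result is
\[
p(0)-p(\lambda)\ge\pi\|s\|^2\left[1-(1+\lambda/b)^{-1/2}-2\eta^2\right].
\]
At $\lambda^*$ the left side is not positive, which proves Eq.~(\ref{stable}). \hfill\rule{1ex}{1ex}

\medskip
Thus the conductance histogram has a local maximum at $G_0$ for $b<1/4$, and this is its highest point between $G_0/2$ and $G_0$ for $b<1/15$. Some condition is unavoidable here, because strongly localized banks put most of the weight near $G=0$. The resistance histogram needs no such condition. Part (c) shows that the result is stable, since the shift is at most of second order in the imbalance. Spin-orbit scattering does not alter the theorem. For one channel, time-reversal symmetry still leaves each bank with a single complex reflection amplitude.

The higher peaks behave differently.

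\medskip
\noindent\textbf{Theorem 2.} \textit{Let the banks have square-integrable densities $f$ and $f'$, and put $A=\pi^D\|f\|\,\|f'\|/(D-1)!$. Then, for $0<\delta<1$,}
\begin{equation}
P(\delta)\le\frac{A\,\delta^{D-1}}{(1-\delta)^{N+1}} .\label{edge}
\end{equation}
\textit{For a balanced contact the bound is attained at the edge, in the sense that $\Prob(\delta\le t)\sim At^D/D$ as $t\to0$. If $P$ has its highest point at $\delta^*<1$, then}
\begin{equation}
\frac{(\delta^*)^{D-1}}{(1-\delta^*)^{N+1}}\ge\frac{1}{2A\langle\delta\rangle} .\label{lower}
\end{equation}

\noindent\textit{Proof.} Let $I$ be an interval in $[0,1)$, and let $v(I)$ be the measure of the set of $z$ for which $\delta(z,z')\in I$. By Eq.~(\ref{mismatch}) and the invariance of $\mu$, it does not depend on $z'$. The same holds with $z$ and $z'$ interchanged. The Cauchy-Schwarz inequality therefore gives
\begin{align}
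\Prob(\delta\in I)&=\iint_{\delta\in I}f(z)f'(z')\,d\mu(z)\,d\mu(z')\nonumber\\
&\le\|f\|\,\|f'\|\,v(I).\label{schur}
\end{align}
We evaluate $v(I)$ at $z'=0$, where $\delta=\Tr zz^\dagger$. The ball $\Tr zz^\dagger\le\delta$ has Euclidean volume $\pi^D\delta^D/D!$, and $1-\delta\le\det(1-zz^\dagger)\le1$. With Eq.~(\ref{measure}) this proves Eq.~(\ref{edge}), and it shows that $v([0,t])\sim\pi^Dt^D/D!$.

Let $K_t$ be the operator that averages a function over the set $\delta\le t$ about each point. It has norm at most one by the estimate in Eq.~(\ref{schur}). As $t\to0$ it tends to the identity on continuous functions of compact support, and hence on all of $L^2(\mu)$. For $f'=f$ we obtain
\[
\frac{\Prob(\delta\le t)}{v([0,t])}=\int f\,K_tf\,d\mu\to\|f\|^2 ,
\]
which is the second statement. Finally, a density on the positive axis that is bounded by $P(\delta^*)$ has a mean of at least $1/[2P(\delta^*)]$. Together with Eq.~(\ref{edge}) this gives Eq.~(\ref{lower}). \hfill\rule{1ex}{1ex}

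\medskip
The histogram vanishes as $\delta^2$ at $2G_0$ and as $\delta^5$ at $3G_0$. For balanced contacts with square-integrable densities, the peak positions in the resistance histogram therefore obey
\begin{equation}
R_s(1)=0<R_s(N),\qquad N\ge2,\label{dichotomy}
\end{equation}
at any strength of the disorder. The same holds for the conductance histogram within the range set by Eq.~(\ref{window}).

We next determine the size of the shifts for weak disorder. Suppose that the clean contact is reflectionless, $z=z'=0$, and give finitely many sites independent Gaussian energies of variance $W^2$. The matrices $z$ and $z'$ are smooth functions of these energies, and Eq.~(\ref{mismatch}) gives $m=z-z'+O(W^3)$. To leading order $m$ is thus linear in the site energies, and is a Gaussian vector with $2D$ real components. Diagonalizing its covariance, we obtain
\begin{equation}
\delta=\sum_{j=1}^nw_j\xi_j^2,\qquad w_1\ge\dots\ge w_n>0,\label{form}
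\end{equation}
with independent standard normal variables $\xi_j$, and $n\le2D$. The weights are proportional to $W^2$ and contain all dependence on the geometry. The distribution function of $\delta/W^2$ converges uniformly to the one given by Eq.~(\ref{form}) as $W\to0$. The same is then true of any histogram with bins proportional to $W^2$.

For a binary alloy of concentration $c$, the central limit theorem leads to the same form when many weak scatterers contribute and none dominates. In that case $W^2\propto c(1-c)$.

\medskip
\noindent\textbf{Theorem 3.} \textit{Let $\delta$ be given by Eq.~(\ref{form}). For $n\le2$ its density is strictly decreasing. For $n\ge3$ its highest point satisfies the sum rule}
\begin{equation}
\delta^*=\langle\delta\rangle-\sum_jw_ju_j,\quad0\le u_j\le1,\quad\sum_ju_j=2.\label{sumrule}
\end{equation}
\textit{In particular,}
\begin{equation}
\langle\delta\rangle-w_1-w_2\le\delta^*\le\langle\delta\rangle-w_{n-1}-w_n .\label{bounds}
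\end{equation}

\noindent\textit{Proof.} In polar coordinates for the vector $(\sqrt{w_j}\,\xi_j)$,
\[
P(\delta)\propto\delta^{n/2-1}\int de\,\exp\Big(-\delta\sum_j\frac{e_j^2}{2w_j}\Big),
\]
where $e$ runs over the unit sphere. This is decreasing for $n\le2$. For $n\ge3$ it is smooth and positive for $\delta>0$, and it vanishes at zero and at infinity. It therefore has a highest point $\delta^*>0$.

Let $P_j$ be the convolution of $P$ with the exponential density of mean $2w_j$. Such convolutions have been used before in the study of Gaussian quadratic forms and their modes \cite{szekely,roosta}. The Laplace transform of $P$ is $L(k)=\prod_j(1+2w_jk)^{-1/2}$, and $-L'=\sum_jw_jL/(1+2w_jk)$. Hence
\begin{equation}
\delta P=\sum_jw_jP_j,\qquad2w_jP_j'=P-P_j .\label{pj}
\end{equation}
Differentiating the first relation and using the second, we find
\[
P+\delta P'=\tfrac12\sum_j(P-P_j).
\]
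Put $u_j=1-P_j(\delta^*)/P(\delta^*)$. Since $P_j$ is an average of values of $P$, we have $0\le u_j\le1$. Since $P'(\delta^*)=0$, the last equation gives $\sum_ju_j=2$. The first relation in Eq.~(\ref{pj}) gives $\delta^*=\sum_jw_j(1-u_j)$, which is Eq.~(\ref{sumrule}). Its extremes over the allowed $u_j$ are those in Eq.~(\ref{bounds}). \hfill\rule{1ex}{1ex}

\medskip
In words, the shift of the peak is the mean shift with two real degrees of freedom removed. A single channel has at most two, so at weak disorder its peak stays at $G_0$ even without balance. Three channels generically have twelve. If their weights differ by at most a factor $K$, Eq.~(\ref{bounds}) gives $\delta^*\ge5\langle\delta\rangle/(5+K)$.

The two bounds coincide for isotropic banks, for which $\langle|m_{kl}|^2\rangle=(1+\delta_{kl})R_bG_0$ and all $2D$ weights equal $R_bG_0$. To first order $R_s=\delta^*/N^2G_0$, so that
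\begin{equation}
R_s(N)=R_b\,\frac{(N-1)(N+2)}{N^2} .\label{iso}
\end{equation}
This special case has the form that Bascones \textit{et al.} \cite{bascones} found for one lead. It remains valid for two banks because their amplitudes add in $m=z-z'$. Adding their deficits instead would double $n$ and produce a spurious shift of the first peak.

Finally, we include static magnetic moments. The reflection matrices are now unconstrained $2N\times2N$ matrices, and $\Tr mm^\dagger=2\delta$. The invariant measure has the exponent $-4N$ in place of $-N-1$ \cite{hua}. The proof of Theorem 2 applies with $D=4N^2$, provided the densities on this larger space are square integrable. For $N=1$ it gives $P=O(\delta^3)$, so the first peak leaves $G_0$.

For weak scattering by randomly oriented moments we write $m=m_0+\sum_{\alpha=1}^3m_\alpha\sigma_\alpha$, with $\sigma_\alpha$ the Pauli matrices. Then $\delta=\sum_{\alpha=0}^3\Tr m_\alpha m_\alpha^\dagger$. In first order each $m_\alpha$ is a symmetric $N\times N$ matrix. The four matrices are uncorrelated, and hence independent in the Gaussian limit. For isotropic banks Eq.~(\ref{form}) then has $N(N+1)$ weights $w$ from potential scattering and $3N(N+1)$ weights $\epsilon w$ from exchange scattering. We take $0<\epsilon<1$. The magnetic fraction of the backscattering is $3\epsilon/(1+3\epsilon)$.

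For $N=1$ we convolve an exponential density of mean $2w$ with the gamma density $q=x^2e^{-x}/4\epsilon w$, where $x=\delta/2\epsilon w$. With $y=(1-\epsilon)x$ the result is
\[
P=\frac{e^{-x}\,(e^y-1-y-y^2/2)}{2w(1-\epsilon)^3} .
\]
Because $P+2wP'=q$, the maximum occurs where $P=q$. This gives
\begin{equation}
R_s(1)=\frac{2w}{G_0}\,\frac{\epsilon y}{1-\epsilon},\qquad e^y-1-y=\frac{y^2}{2\epsilon} .\label{first}
\end{equation}
The positive root $y$ is unique, since $(e^y-1-y)/y^2$ increases from $1/2$ to infinity. For $N=3$ we have $\langle\delta\rangle=12w(1+3\epsilon)$, and Eq.~(\ref{bounds}) places $\delta^*$ between $(10+36\epsilon)w$ and $(12+34\epsilon)w$. Therefore
\begin{equation}
\frac{(1-\epsilon)(5+18\epsilon)}{9\epsilon y}\le\frac{R_s(3)}{R_s(1)}\le\frac{(1-\epsilon)(6+17\epsilon)}{9\epsilon y} .\label{ratio}
\end{equation}

The strength $w$ of the disorder has dropped out of the ratio. For small $\epsilon$ one has $y\sim\ln(1/\epsilon)$, so a little magnetic scattering has a disproportionate effect on the first peak. As an example take $\epsilon=1/24$, a magnetic fraction of $1/9$. The equation $e^y=1+y+12y^2$ has its root between 6.1 and 6.2, because $e^{6.1}<446<453.6$ and $e^{6.2}>492>468.5$. Equation~(\ref{ratio}) then gives
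\begin{equation}
2.3<R_s(3)/R_s(1)<2.9 .\label{number}
\end{equation}

\section{Discussion}

The results have a simple origin. Perfect transmission requires the reflections from the two banks to cancel. For one channel this is a condition on a single complex number, and the area available to that number per unit of resistance stays finite at perfect matching. Two equivalent banks are more likely to match than to differ by any other given amount. For three channels six complex numbers must match at once, and the available volume vanishes. Disorder therefore gives the first peak a tail, while it displaces the third peak as a whole.

For pure copper, Ludoph and van Ruitenbeek \cite{ludoph} inferred a return probability of 0.014 per bank and per pair of modes. This corresponds to $R_b\approx360~\Omega$ and, in the isotropic Gaussian model, to $b\approx0.03$, well below $1/15$. The average conductance would give series resistances of $720~\Omega$ for $N=1$ and $480~\Omega$ for $N=3$. Equation~(\ref{iso}) gives 0 and $400~\Omega$, close to the measured $60\pm20~\Omega$ and $460\pm60~\Omega$ \cite{bakker}. The return probability was itself fitted to shifted conductance values, so the significant point is the contrast between the two peaks rather than the overall scale. The absence of a shift in Au-Pd \cite{enomoto} also agrees with Theorem 1, although those contacts were measured at room temperature.

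In Cu-Ni the first peak does move. Theorems 1 and 3 show that this cannot be attributed simply to more potential scattering in the banks of an ideal single-channel contact. Magnetic scattering is one possible addition, and a natural one for an alloy that becomes ferromagnetic near 45\% Ni. When the impurities dominate the scattering and $\epsilon$ is fixed, both resistances are proportional to $c(1-c)$. They then rise linearly at first, and their difference grows with the disorder. A magnetic fraction of about one ninth gives the measured ratio of two to three. These are the three features reported in Ref.~\cite{bakker}, and they follow here without any segregation of Ni.

We have shown that this mechanism is sufficient, but not that it is the one at work. The magnetic fraction is chosen to fit the ratio, and Eq.~(\ref{ratio}) is a first-order result for isotropic banks. Static moments in Cu-Ni are associated with Ni-rich surroundings \cite{hicks}, so they are less plausible at low concentration. Other departures from our assumptions can also move the first peak. These include a reflecting bridging atom, inelastic scattering, averaging over the bias window, and broadening by a partly open second channel, as in the simulations of Ref.~\cite{burki}. We also do not explain the large shift of the second peak, which may have a structural origin \cite{ludoph}, or the decrease of the shifts at 45\% Ni.

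A non-magnetic alloy such as Ag-Au, measured at low temperature and low bias, would provide a direct test. As long as the one-atom contact keeps a single open channel, its first peak should lose height and develop a tail while its maximum remains at $G_0$. The third peak should move in proportion to the disorder. A small addition of magnetic impurities should then displace the first peak according to Eq.~(\ref{first}), with little relative change of the third.

\section{Conclusion}

We have shown, firstly, that disorder does not move the resistance peak of a balanced single-channel contact, whatever its strength and whatever the shape of the banks. Equation~(\ref{window}) gives the range in which the same holds for the conductance peak. Secondly, when the reflection matrices have square-integrable densities, the histogram vanishes at the higher quantized values with a universal exponent. A peak-dependent series resistance is thus a necessary consequence of coherent scattering. Thirdly, for weak disorder in any geometry, the shift of a peak equals the mean shift with two real degrees of freedom removed. Fourthly, magnetic scattering releases the first peak, and a small amount of it is enough to give the ratio of series resistances observed in Cu-Ni.

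\end{document}
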